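\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title{On the classification of finite Novikov conformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Novikov algebra, conformal algebra, simple algebra,
semisimple algebra, common eigenvector}
\subjclass[2020]{17B69, 17D25}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kolesnikov and Liu that a finite
semisimple Novikov conformal algebra over an algebraically closed field
of characteristic zero is a direct sum of simple algebras of rank one,
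of current or Virasoro-like type.
The proof uses only linear algebra: a common eigenvector of the right
multiplications generates a simple direct summand.
We also shorten the computation of deformations and central extensions
of the simple algebras.
\end{abstract}

\maketitle

\section{Introduction}

Conformal algebras were introduced by V.~Kac \cite{Kac} as an algebraic
language for operator product expansions. Those finitely generated over
$H=\Bbbk[\partial]$ play the role of finite-dimensional algebras, and
the simple ones have been found in several varieties; see \cite{DK}
for the Lie case and \cite{Zel00} for the Jordan case.

Novikov algebras, defined by left symmetry of the associator and
commutativity of right multiplications, come from the theory of
Hamiltonian operators \cite{GD} and of Poisson brackets of hydrodynamic
type \cite{BN}. E.~Zelmanov \cite{Zel87} showed that in characteristic
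zero the simple finite-dimensional ones are fields.
Novikov conformal algebras were defined by Y.~Hong and F.~Li \cite{HL}.
Recently, P.~Kolesnikov and J.~Liu \cite{KL} proved that, over an
algebraically closed field $\Bbbk$ of characteristic zero, the finite
simple ones are the current algebra $\Cur\Bbbk$ and the Virasoro-like
algebras $\mathcal V_\alpha$, $\alpha\in\Bbbk$, and that the finite
semisimple ones are direct sums of these.

The proof in \cite{KL}, the only one known to us, depends on the
conformal Burnside Theorem and the resulting structure theory of
associative conformal algebras \cite{Kol}, and on the Noetherian
property of finitely generated commutative conformal algebras.
These tools bound the rank of a simple algebra by two. Rank two is then
excluded by a matrix computation, rank one is settled by solving
nonlinear functional equations, and the semisimple case takes a further
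argument. The purpose of this paper is to prove the same theorem
directly from the axioms.

We consider a common eigenspace $E$ of the right multiplications.
The main point is that a left multiplication acts on $E$, modulo $E$,
as a scalar multiple of~$\partial$. It follows that $HE$ is an ideal,
and this ideal splits off because some right multiplication is
invertible on it. The same fact shows that the product of two
eigenvectors is at most linear in $\partial$, which forces $\dim E=1$
and gives the multiplication table. Thus the simple and semisimple
cases are settled together, and no structure theorem is used.

Several ingredients are borrowed. Weight spaces of right multiplications
are a standard tool for ordinary Novikov algebras, going back to
\cite{Zel87}. The commutation relations of Proposition~\ref{prop:rel}
and the use of the left annihilator as a complement are taken from
\cite{KL}. Lemma~\ref{lem:eigen} is essentially the abelian case of the
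conformal Lie Theorem \cite[Theorem~8.4]{DK}, and its proof adapts the
argument of S.-J.~Cheng and V.~Kac \cite[Lemma~3.1]{CK}.
Lemma~\ref{lem:key} is a variant of the invariance lemma behind Lie's
Theorem, whose conformal analogues are treated in \cite[Section~8]{DK}
and \cite[Section~14]{BDK}. We prove all these statements in full.
Our contribution is to show that they suffice for the classification.

Section~2 contains the definitions and the list of algebras.
In Section~3 we study eigenvectors of right multiplications, and in
Section~4 we derive the classification. Section~5, which is not needed
for the classification, gives short proofs of the results of \cite{KL}
on deformations and central extensions.

\section{Novikov conformal algebras}

Throughout the paper, $\Bbbk$ is an algebraically closed field of
characteristic zero and $H=\Bbbk[\partial]$.

\begin{definition}[\cite{HL}]
A \emph{Novikov conformal algebra} is an $H$-module $V$ with a
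$\Bbbk$-bilinear map $V\times V\to V[\lambda]$,
$(a,b)\mapsto a\circ_\lambda b$, such that for all $a,b,c\in V$
\begin{gather}
(\partial a)\circ_\lambda b=-\lambda(a\circ_\lambda b),\qquad
a\circ_\lambda(\partial b)=(\partial+\lambda)(a\circ_\lambda b),
\label{eq:sesq}\\
(a\circ_\lambda b)\circ_{\lambda+\mu}c-a\circ_\lambda(b\circ_\mu c)
=(b\circ_\mu a)\circ_{\lambda+\mu}c-b\circ_\mu(a\circ_\lambda c),
\label{eq:lsym}\\
(a\circ_\lambda b)\circ_{\lambda+\mu}c
=(a\circ_\lambda c)\circ_{-\partial-\mu}b.
\label{eq:rcom}
\end{gather}
Here $x\circ_{-\partial-\mu}y$ means $\sum_n(-\partial-\mu)^nz_n$,
where $x\circ_\lambda y=\sum_n\lambda^nz_n$.
\end{definition}

The algebra $V$ is \emph{finite} if it is a finitely generated
$H$-module. An $H$-submodule $I$ is an \emph{ideal} if
$I\circ_\lambda V$ and $V\circ_\lambda I$ lie in $I[\lambda]$, and it is
\emph{abelian} if $I\circ_\lambda I=0$. We call $V$ \emph{simple} if it
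is not abelian and its only ideals are $0$ and $V$. We call it
\emph{semisimple} if no nonzero ideal is solvable, that is, has derived
series reaching zero.

\begin{example}\label{ex:rank1}
For $0\ne p\in\Bbbk[t]$, define a product on the free module $Hv$ by
\eqref{eq:sesq} and
\[
v\circ_\lambda v=p(\partial+\lambda)v.
\]
By \eqref{eq:sesq}, it suffices to test the other axioms on
$a=b=c=v$. Both sides of \eqref{eq:rcom} equal
$p(-\mu)p(\partial+\lambda+\mu)v$. After cancelling
$p(\partial+\lambda+\mu)$, identity \eqref{eq:lsym} becomes
\[
p(\partial+\mu)+p(-\mu)=p(\partial+\lambda)+p(-\lambda).
\]
This says that $p'(\partial+\mu)=p'(-\mu)$, that is, $\deg p\le1$.
We write $\Cur\Bbbk$ for the algebra with $p=1$ and
$\mathcal V_\alpha$ for the algebra with $p=t+\alpha$,
$\alpha\in\Bbbk$.

These algebras are simple. Indeed, an ideal containing
$h(\partial)v\ne0$ contains the leading coefficient in $\lambda$ of
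$(h(\partial)v)\circ_\lambda v=h(-\lambda)p(\partial+\lambda)v$, which
is a nonzero scalar multiple of $v$. They are pairwise non-isomorphic,
since the generator $v$, and hence $p$, is unique up to a scalar factor.
\end{example}

\section{Conformal endomorphisms and common eigenvectors}

Let $V$ be a Novikov conformal algebra. For $a\in V$ and
$\lambda\in\Bbbk$, define $\Bbbk$-linear operators on $V$ by
\[
L^a_\lambda x=a\circ_\lambda x,\qquad
R^a_\lambda x=x\circ_{-\partial-\lambda}a.
\]
For fixed $x$, these expressions are polynomials in $\lambda$.
As $\Bbbk$ is infinite, an $H$-submodule is an ideal exactly when it is
invariant under all $L^a_\lambda$ and $R^a_\lambda$.
By \eqref{eq:sesq},
\begin{equation}\label{eq:shift}
L^a_\lambda\partial=(\partial+\lambda)L^a_\lambda,\qquad
R^b_\mu\partial=(\partial+\mu)R^b_\mu,\qquad
R^{\partial b}_\mu=-\mu R^b_\mu .
\end{equation}

\begin{proposition}[cf.\ {\cite[Proposition~1]{KL}}]\label{prop:rel}
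For all $a,b,c\in V$ and $\lambda,\mu,\nu\in\Bbbk$,
\begin{equation}\label{eq:comm}
[R^b_\mu,R^c_\nu]=0,\qquad
[R^b_\mu,L^a_\lambda]
=R^b_\mu R^a_\lambda-R^{a\circ_\lambda b}_{\lambda+\mu}.
\end{equation}
\end{proposition}

\begin{proof}
Write \eqref{eq:rcom} for the triple $x,b,c$ and substitute
$-\partial-\mu-\nu$ for $\lambda$. By \eqref{eq:shift}, the result is
$R^c_\nu R^b_\mu x=R^b_\mu R^c_\nu x$.
Write \eqref{eq:lsym} for the triple $a,x,b$ and substitute
$-\partial-\lambda-\mu$ for $\mu$. Term by term, the result is
\[
R^b_\mu L^a_\lambda x-L^a_\lambda R^b_\mu x
=R^b_\mu R^a_\lambda x-R^{a\circ_\lambda b}_{\lambda+\mu}x. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ann}
If $I$ is an ideal of $V$, then so is
$\Ann_l(I)=\{x\in V\mid x\circ_\lambda I=0\}$.
\end{lemma}

\begin{proof}
This set is the common kernel of the operators $R^b_\mu$ with $b\in I$,
$\mu\in\Bbbk$. It is invariant under $\partial$ by \eqref{eq:shift} and
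under right multiplications by \eqref{eq:comm}. If $x\in\Ann_l(I)$ and
$b\in I$, then $a\circ_\lambda b\in I$ for all $a\in V$,
$\lambda\in\Bbbk$, so
\[
R^b_\mu L^a_\lambda x
=L^a_\lambda R^b_\mu x+R^a_\lambda R^b_\mu x
-R^{a\circ_\lambda b}_{\lambda+\mu}x=0. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:eigen}
Suppose $V\ne0$ is finite and $\Ann_l(V)=0$. Then there are polynomials
$\phi^b\in\Bbbk[\mu]$, $b\in V$, not all zero, such that
\[
E=\{u\in V\mid R^b_\mu u=\phi^b(\mu)u
\text{ for all } b\in V,\ \mu\in\Bbbk\}
\]
is nonzero and the natural map $H\otimes E\to V$ is injective.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_m$ generate $V$ over $H$. If $u\ne0$, then the
polynomials $R^{b_i}_\mu u\in V[\mu]$ are not all zero, by
\eqref{eq:shift} and the hypothesis. Let $\delta(u)$ be the largest of
their degrees. By \eqref{eq:shift}, $\delta(\partial u)=\delta(u)+1$.

Let $n$ be the least value of $\delta$, and let $U\ne0$ be the space of
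all $u\in V$ such that every $R^{b_i}_\mu u$ has degree at most $n$.
Then $\delta=n$ on $U\setminus\{0\}$. For $u_0,\dots,u_s\in U$ with
$u_s\ne0$, the last term of
$u_0+\partial u_1+\dots+\partial^su_s$ has larger $\delta$ than the
other nonzero terms, so the sum is nonzero. Thus $H\otimes U$ embeds
into $V$, and therefore $\dim U<\infty$.

The operators $R^b_\nu$, $b\in V$, $\nu\in\Bbbk$, commute with every
$R^{b_i}_\mu$, so they preserve $U$. Being a commuting family, they have
a common eigenvector $u\in U$. Its eigenvalues $\phi^b(\mu)$ are
polynomial in $\mu$, and not all zero because $u\notin\Ann_l(V)$.
Every nonzero vector with these eigenvalues has the same $\delta$
as~$u$. Hence $E\subseteq U$.
\end{proof}

\begin{lemma}\label{lem:key}
In the setting of Lemma~\ref{lem:eigen}, for every $a\in V$ and
$\lambda\in\Bbbk$ there is a scalar $\ell$ such that
$L^a_\lambda w-\ell\,\partial w\in E$ for all $w\in E$.
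\end{lemma}

\begin{proof}
Put $L=L^a_\lambda$. Let $\mathcal R$ be the unital subalgebra of
$\End_\Bbbk V$ generated by all $R^b_\mu$. Each $r\in\mathcal R$ acts on
$E$ as a scalar $\chi(r)$. By \eqref{eq:shift} and \eqref{eq:comm},
$[\mathcal R,\partial]\subseteq\mathcal R$ and
$[\mathcal R,L]\subseteq\mathcal R$, so we have linear functionals
\[
\xi(r)=\chi([r,\partial]),\qquad \eta(r)=\chi([r,L])
\]
on $\mathcal R$. Here $\xi\ne0$, since $\xi(R^b_\mu)=\mu\phi^b(\mu)$.
It is enough to show that $\eta=\ell\xi$ for some $\ell\in\Bbbk$,
because then, for all $w\in E$ and $r\in\mathcal R$,
\[
(r-\chi(r))(L-\ell\partial)w=[r,L-\ell\partial]w
=(\eta(r)-\ell\xi(r))w=0.
\]

Fix $0\ne u\in E$. For $P=\sum c_{ij}x^iy^j\in\Bbbk[x,y]$, write
$P\cdot u=\sum c_{ij}\partial^iL^ju$. To compute $r(P\cdot u)$, move
$r\in\mathcal R$ to the right through each monomial $\partial^iL^j$.
Every commutator taken removes one factor $\partial$ or $L$, and all
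the iterated commutators lie in $\mathcal R$, so they act on $u$ as
scalars. Collecting the terms with no commutator, with one, and with
more than one, we get
\begin{equation}\label{eq:leibniz}
r(P\cdot u)=\bigl(\chi(r)P+\xi(r)P_x+\eta(r)P_y+Q\bigr)\cdot u,
\qquad \deg Q\le\deg P-2,
\end{equation}
where $P_x$, $P_y$ are the partial derivatives and $\deg$ is the total
degree.

Since $V$ is finite, the vectors $u,Lu,L^2u,\dots$ are linearly
dependent over $H$. So $P\cdot u=0$ for some $P\ne0$. Take such a $P$ of
least degree $d$, and let $\bar P$ be its homogeneous component of
degree $d$. Clearly $d\ge1$. By \eqref{eq:leibniz}, the polynomial
$\xi(r)P_x+\eta(r)P_y+Q$ also annihilates $u$. Its degree is less than
$d$, so it is zero. Its component of degree $d-1$ gives
\[
\xi(r)\bar P_x+\eta(r)\bar P_y=0\quad\text{for all } r\in\mathcal R.
\]
In characteristic zero, $\bar P_x$ and $\bar P_y$ cannot both vanish.
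Hence $\xi$ and $\eta$ are linearly dependent, and $\eta=\ell\xi$
because $\xi\ne0$.
\end{proof}

\section{Simple and semisimple finite Novikov conformal algebras}

In the next two propositions, $V\ne0$ is a finite Novikov conformal
algebra without nonzero abelian ideals. The ideal $\Ann_l(V)$ is
abelian, hence zero, so Lemmas \ref{lem:eigen} and~\ref{lem:key} apply.
Put $I=HE\cong H\otimes E$. By \eqref{eq:shift},
\begin{equation}\label{eq:action}
R^b_\mu\bigl(h(\partial)u\bigr)=\phi^b(\mu)\,h(\partial+\mu)u,
\qquad h\in H,\ u\in E.
\end{equation}

\begin{proposition}\label{prop:split}
The algebra $V$ is the direct sum of the ideals $I$ and $\Ann_l(I)$.
\end{proposition}

\begin{proof}
The submodule $I$ is invariant under right multiplications by
\eqref{eq:action}, and under left multiplications by
Lemma~\ref{lem:key} and \eqref{eq:shift}. So $I$ is an ideal, and by
Lemma~\ref{lem:ann} so is $\Ann_l(I)$.

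As $I$ is not abelian, $\phi^e(\nu)\ne0$ for some $e\in I$,
$\nu\in\Bbbk$. The operator $T=R^e_\nu$ maps $V$ into $I$, and it is
bijective on $I$ by \eqref{eq:action}. Therefore $V=I\oplus\ker T$.
Clearly $\Ann_l(I)\subseteq\ker T$. Conversely, if $Tx=0$ and $b\in I$,
then $R^b_\mu x\in I\cap\ker T=0$, since $R^b_\mu$ commutes with $T$.
Thus $\ker T=\Ann_l(I)$.
\end{proof}

\begin{proposition}\label{prop:rank1}
The ideal $I$ is isomorphic to $\Cur\Bbbk$ or to some
$\mathcal V_\alpha$.
\end{proposition}

\begin{proof}
First, the linear map $w\mapsto\phi^w$ is injective on $E$. Indeed, let
$w\in E$ and $\phi^w=0$. Then $I\circ_\lambda w=0$ by
\eqref{eq:action}, so $V\circ_\lambda w=0$ by
Proposition~\ref{prop:split}. Also, $Hw$ is invariant under right
multiplications by \eqref{eq:action}. Hence $Hw$ is an abelian ideal,
and $w=0$.

For $u,w\in E$, the definition of $E$ reads
\[
u\circ_\lambda w=\phi^w(-\partial-\lambda)u.
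\]
Lemma~\ref{lem:key} with $a=u$ and $\lambda=0$ now gives
$\phi^w(-\partial)u\in\Bbbk\,\partial w+E$. Comparing powers of
$\partial$ in $H\otimes E$, we find linear functionals $\alpha,\beta$
on $E$ such that
\[
\phi^w(-\partial)=\alpha(w)+\beta(w)\partial,\qquad
\beta(w)u\in\Bbbk w\qquad\text{for all } u,w\in E.
\]
If $\beta\ne0$, choose $v\in E$ with $\beta(v)=1$. Then $E=\Bbbk v$ and
$v\circ_\lambda v=(\partial+\lambda+\alpha(v))v$, so
$I\cong\mathcal V_{\alpha(v)}$.
If $\beta=0$, then $\alpha\colon E\to\Bbbk$ is injective by the first
paragraph. So $E=\Bbbk v$ with $\alpha(v)=1$, whence
$v\circ_\lambda v=v$ and $I\cong\Cur\Bbbk$.
\end{proof}

\begin{theorem}[\cite{KL}]\label{thm:main}
A finite Novikov conformal algebra $V$ over an algebraically closed
field of characteristic zero is semisimple if and only if it is a finite
direct sum of ideals, each isomorphic to $\Cur\Bbbk$ or to some
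$\mathcal V_\alpha$.
\end{theorem}

\begin{proof}
A semisimple algebra has no nonzero abelian ideals. We obtain the
decomposition from this weaker hypothesis, by induction on the rank
of $V$ over $H$. If $V=0$, there is nothing to prove. Otherwise, by
Propositions \ref{prop:split} and~\ref{prop:rank1}, $V=I\oplus J$ is a
direct sum of ideals with $I$ of the required form. The algebra $J$ is
finite of smaller rank. Its ideals are ideals of $V$, so it has no
nonzero abelian ideals, and the induction hypothesis applies to it.

Conversely, a nonzero ideal of such a direct sum projects onto one of
the summands, since these are simple. Hence it is not solvable.
\end{proof}

A simple algebra is semisimple and has only one summand. Together with
Example~\ref{ex:rank1}, this gives the following.

\begin{corollary}[\cite{KL}]
Up to isomorphism, the finite simple Novikov conformal algebras over
$\Bbbk$ are $\Cur\Bbbk$ and $\mathcal V_\alpha$, $\alpha\in\Bbbk$,
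and no two of them are isomorphic.
\end{corollary}

\section{Deformations and extensions}

In this section $V=Hv$ and $v\circ_\lambda v=p(\partial+\lambda)v$,
where $p=1$ or $p=t+\alpha$. As in \cite{KL}, let $Z^2(V,V)$ be the
space of those $f$ for which $a\circ_\lambda b+\hbar f_\lambda(a,b)$
satisfies \eqref{eq:sesq}--\eqref{eq:rcom} over
$\Bbbk[\hbar]/(\hbar^2)$. Transporting the product of $V$ by
$1+\hbar\tau$, $\tau\in\End_HV$, gives the subspace $B^2(V,V)$ of
coboundaries
\[
f_\lambda(a,b)=\tau(a)\circ_\lambda b+a\circ_\lambda\tau(b)
-\tau(a\circ_\lambda b).
\]
The quotient $H^2(V,V)=Z^2(V,V)/B^2(V,V)$ classifies infinitesimal
deformations.

\begin{theorem}[\cite{KL}]
The space $H^2(V,V)$ is one-dimensional. It is spanned by the class of
$f_\lambda(v,v)=(\partial+\lambda)v$ for $V=\Cur\Bbbk$, and by the class
of $f_\lambda(v,v)=v$ for $V=\mathcal V_\alpha$.
\end{theorem}

\begin{proof}
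Identify $f$ with the polynomial $F\in\Bbbk[x,y]$ given by
$f_\lambda(v,v)=F(\partial,\partial+\lambda)v$.
The coboundary of $\tau(v)=g(\partial)v$ is then
\[
D_g(x,y)=p(y)\bigl(g(x-y)+g(y)-g(x)\bigr).
\]
Let $F$ be a cocycle and $P(x,y)=p(y)+\hbar F(x,y)$. In the variables
$x=\partial$, $y=-\mu$, $z=\partial+\lambda+\mu$, identity
\eqref{eq:rcom} reads $P(x-z,y)P(x,z)=P(x-y,z)P(x,y)$.
Its coefficient at $\hbar$ is
\begin{equation}\label{eq:cocycle}
p(z)\bigl(F(x-z,y)-F(x,y)\bigr)=p(y)\bigl(F(x-y,z)-F(x,z)\bigr).
\end{equation}
Choose $c\in\Bbbk$ with $c\,p(c)\ne0$, and a polynomial $g$ with
$g(x-c)-g(x)=F(x,c)/p(c)$. For $z=c$, equation \eqref{eq:cocycle} says
that $F-D_g$ is invariant under $x\mapsto x-c$, so it does not depend
on $x$. Thus every class is represented by some $F=F(y)$.

The check of the axioms in Example~\ref{ex:rank1} remains valid for
$p+\hbar F$, which is not a zero divisor. It shows that $F(y)$ is a
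cocycle exactly when $\deg F\le1$. If $F(y)=D_g(x,y)$, then setting
$x=y$ gives $F=g(0)p$; conversely, $p=D_1$. Hence
$H^2(V,V)\cong(\Bbbk+\Bbbk y)/\Bbbk p$, as claimed.
\end{proof}

\begin{theorem}[\cite{KL}]
Every central extension of $V$ by the module $\Bbbk e$,
$\partial e=0$, splits.
\end{theorem}

\begin{proof}
Lift $v$ to the extension, where
$v\circ_\lambda v=p(\partial+\lambda)v+q(\lambda)e$ for some polynomial
$q$. The $e$-component of \eqref{eq:rcom} is
\[
p(-\mu)\,q(\lambda+\mu)=p(\lambda+\mu)\,q(-\mu).
\]
Since $-\mu$ and $\lambda+\mu$ are independent variables, $q=cp$ for
some $c\in\Bbbk$. Then $v'=v+ce$ satisfies
$v'\circ_\lambda v'=p(\partial+\lambda)v'$, so $Hv'$ is a subalgebra
complementary to $\Bbbk e$.
\end{proof}

\end{document}
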